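# A Collective Higgs in Scalar Democracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar Democracy assigns a Higgs doublet, with a universal Yukawa coupling, to each left–right pair of quarks or of leptons. Its fermion hierarchies have so far been inputs to the scalar mass matrix. We derive the hierarchies among families from two assumptions: squared doublet masses are additive in the constituents, and one channel per fermion type feels an extra attraction. The Higgs boson is then a collective state whose Yukawa matrices have Cauchy form. If the unmixed doublet masses lie within a factor of two, then $m_2/m_3\le 1/9$ and $m_1/m_3<3.2\times10^{-3}$, whichever channel is attractive. We also bound the CKM angles and show that the pattern is radiatively stable. A benchmark with 27 unmixed masses within a factor of 1.97 reproduces the charged-fermion hierarchies and the CKM matrix. A TeV-scale doublet coupled to $\bar bb$ needs no flavor alignment, since its mass drops out of tree-level meson mixing. The price is a high scale for the remaining doublets and a tuning for each light one.

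## I. Introduction

In this paper we show that a set of Higgs doublets with comparable masses and equal Yukawa couplings can force the fermion masses to be strongly hierarchical.

Our setting is the Scalar Democracy of Hill, Machado, Thomsen and Turner [1], which contains 36 composite doublets. That work and its sequels [2,3] offer no theory of the scalar mass matrix. Each small fermion mass is obtained by choosing a correspondingly heavy doublet. Mixing among the heavy, or "dormant," doublets is switched off in the flavor analysis. The untuned benchmarks that pass it have a right-handed $d$–$s$ rotation below $10^{-3}$.

We supply a mass matrix that can be solved with all of its mixing included. Suppose the nine unmixed doublets of one fermion type have masses in a band $[M_-,M_+]$. We find that the three fermion masses obey

$$
\frac{m_1}{m_2},\ \frac{m_2}{m_3}\ \le\ \left(\frac{M_+-M_-}{M_++M_-}\right)^2, \tag{1}
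$$

together with a stronger bound on $m_1/m_3$. These tree-level bounds are sharp and hold at every point of parameter space. No family charges or texture zeros are imposed. One further assumption gives a hierarchical CKM matrix. The sequential doublets $H_b$ and $H_\tau$ of Refs. [1,2] can stay light while the right-handed rotations are of order one.

Several lines of work are related to ours. The Private Higgs [4] precedes Ref. [1], and Ajaib and Barr [5] place the Higgs in a multiplet of a family group. Crivellin and King [6] obtain part of the hierarchy from a chain of three doublets, using family charges and retaining some small Yukawa couplings. Chains of vectorlike fermions [7,8] work at a much lower scale than ours, but their length and locality are inputs. Hierarchies also arise from products of random matrices [9] and from spurions in large representations that raise the Yukawa rank in steps [10,11]. Those mechanisms give distributions or powers of a small parameter, whereas Eq. (1) is a strict inequality.

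The collective state of a separable interaction is familiar from many-body physics [12], and it motivated the rank-one quark mass matrix of Ref. [13]. The rapid decay of the singular values of Cauchy matrices is known mathematics, going back to Zolotarev. Section III B follows the argument given by Beckermann and Townsend [14]. To our knowledge, its realization as a theory of flavor is new, as are the results on mixing, stability and neutral currents.

Section II motivates the mass matrix. In Section III we solve it and derive the bounds. Sections IV and V treat the quarks and the leptons. A reader who wants only the numbers will find them in Table I and Section IV C.

## II. Theoretical motivation

### A. What Sets the Masses of the Doublets?

Let the doublet $H_{ij}$ be a bound state of left-handed fermion $i$ and right-handed fermion $j$. To first order in perturbations that act on one constituent at a time, its squared mass is

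$$
M^2_{ij}=\alpha_i+\beta_j . \tag{2}
$$

The pseudoscalar mesons of QCD obey a rule of this kind.

A light Higgs needs additional binding. We suppose that one left-handed and one right-handed combination of flavors attract each other more strongly than the rest. Reference [1] likewise singles out one channel, $\bar tt$. Here the channel has an arbitrary orientation relative to the basis of Eq. (2). Its attraction pulls one superposition of the nine doublets below the band.

### B. Sketch of the Mechanism

Take $M_{ij}^2\propto i+j+2$, so that the masses differ by at most $\sqrt2$, and let all nine doublets enter the attractive channel equally. A state far below the band has amplitude proportional to $1/M_{ij}^2$ along $H_{ij}$. Its Yukawa matrix is therefore

$$
Y\propto\begin{pmatrix}1/4&1/5&1/6\\1/5&1/6&1/7\\1/6&1/7&1/8\end{pmatrix}. \tag{3}
$$

The eigenvalues are in the ratio $1:0.020:1.6\times10^{-4}$. We now show that such a hierarchy is unavoidable in a narrow band.

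## III. Low Energy Effective Theory

We collect the doublets into four $3\times3$ matrices $\Sigma_f$, with $f=u,d,\nu,e$. Their couplings are those of Ref. [1]:

$$
-\mathcal L=g\,\bar Q_L(\Sigma_uU_R+\Sigma_dD_R)+g_\ell\,\bar L_L(\Sigma_\nu N_R+\Sigma_eE_R)+\text{h.c.} \tag{4}
$$

All dimension-four terms respect the family symmetry $U(3)^6$. The other composite scalars are taken to be decoupled.

### A. The Scalar Mass Matrix

Our hypothesis for the quadratic potential is

$$
V_2=\sum_f\mathrm{Tr}\,\Sigma_f^\dagger\left(A_f\Sigma_f+\Sigma_fB_f\right)-\sum_{f,f'}\kappa_{ff'}\,\Phi_f^\dagger\Phi_{f'} . \tag{5}
$$

The matrices $A_f$ and $B_f$ are Hermitian, and $\kappa$ is real and symmetric. For $f=d,e$ the attractive channel is $\Phi_f=a_f^\dagger\Sigma_fb_f$, with unit vectors $a_f$ and $b_f$. For $f=u,\nu$ it is the charge conjugate of this expression. We omit $f$ when discussing a single sector.

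Let $\alpha_i\in[\alpha_-,\alpha_+]$ and $\beta_j\in[\beta_-,\beta_+]$ be the eigenvalues of $A$ and $B$, in increasing order. The band edges are $M_\pm^2=\alpha_\pm+\beta_\pm$, and we require $M_-^2>0$.

A mass eigenstate with squared mass $s$ has a wave function $X_f$ in each sector, satisfying

$$
AX+XB-sX=c\,ab^\dagger . \tag{6}
$$

The coefficients $c_f$ are fixed by

$$
c_f=\sum_{f'}\kappa_{ff'}\Pi_{f'}(s)\,c_{f'},\qquad \Pi(s)=\sum_{ij}\frac{|a_i|^2|b_j|^2}{\alpha_i+\beta_j-s}. \tag{7}
$$

For diagonal positive $\kappa$, each sector has a rank-one perturbation, so eight of its eigenvalues remain in the band by interlacing. The collective state solves $\kappa_{ff}\Pi_f(s)=1$. Since $\Pi$ is positive and increasing below the band, this state can be placed at any $s<M_-^2$.

The Standard Model Higgs is the lowest eigenstate, with $s=-(88\ \text{GeV})^2$. We neglect corrections of order $v^2/M_-^2$, where $v=174$ GeV, and set $s=0$. Quartic couplings do not affect the tree-level matching of its Yukawa couplings. These are $gX_f$ for quarks and $g_\ell X_f$ for leptons, with

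$$
X_{ij}=c\,\frac{a_i\,b_j^*}{\alpha_i+\beta_j}. \tag{8}
$$

No expansion in mixing angles has been made.

Define $\omega_i=\prod_{k\ne i}(\alpha_i-\alpha_k)$ and $\omega'_j=\prod_{k\ne j}(\beta_j-\beta_k)$. For $c=1$, the classical formulas for the Cauchy determinant and inverse read

$$
\det X=\prod_ia_ib_i^*\ \frac{\prod_{i<k}(\alpha_k-\alpha_i)(\beta_k-\beta_i)}{\prod_{ij}(\alpha_i+\beta_j)}, \tag{9}
$$

$$
\big[(X^\dagger)^{-1}\big]_{ij}=\frac{\prod_k(\alpha_i+\beta_k)}{a_i^*\,\omega_i}\ \frac1{\alpha_i+\beta_j}\ \frac{\prod_k(\alpha_k+\beta_j)}{b_j\,\omega_j'} . \tag{10}
$$

The inverse thus has the form (8) as well.

### B. Fermion Masses

We measure the width of the band by a number $\xi\ge0$, defined through

$$
e^{4\xi}=\frac{(\alpha_++\beta_-)(\alpha_-+\beta_+)}{(\alpha_-+\beta_-)(\alpha_++\beta_+)} . \tag{11}
$$

Our first result is that, for all $a$, $b$ and $\kappa$,

$$
\frac{m_1}{m_2},\ \frac{m_2}{m_3}\le\tanh\xi,\qquad \frac{m_1}{m_3}\le\tanh^2\frac\xi2 . \tag{12}
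$$

The two factors in the numerator of Eq. (11) sum to $M_+^2+M_-^2$. Hence $e^{2\xi}\le(M_+^2+M_-^2)/(2M_+M_-)$, which gives Eq. (1). For $M_+/M_-=2$ the two bounds are $1/9$ and $3.11\times10^{-3}$. For $M_+/M_-=1.2$ they are $1/121$ and $1.71\times10^{-5}$.

If $\xi=0$, then $X$ has rank one and $m_1=m_2=0$. Otherwise, let $R=P/S$ be a ratio of polynomials of degree at most $k$. Suppose it has no pole in $I=[\alpha_-,\alpha_+]$ and no zero in $I'=[-\beta_+,-\beta_-]$. Setting $X'=R(A)\,X\,R(-B)^{-1}$, we have

$$
(X-X')_{ij}=\frac{c\,a_ib_j^*}{S(\alpha_i)P(-\beta_j)}\ \frac{S(\alpha_i)P(-\beta_j)-P(\alpha_i)S(-\beta_j)}{\alpha_i+\beta_j}. \tag{13}
$$

The last numerator vanishes at $\alpha_i=-\beta_j$. The last fraction is therefore a polynomial in $\alpha_i$ of degree below $k$, and $X-X'$ has rank at most $k$. For singular values $y_1\le y_2\le y_3$, Weyl's inequality gives

$$
y_{p-k}(X)\le y_p(X')\le\frac{\max_I|R|}{\min_{I'}|R|}\ y_p(X). \tag{14}
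$$

Define $r>1$ by $r+1/r=2e^{2\xi}$. Equation (11) is the cross ratio of the endpoints of $I$ and $I'$. There is thus a Möbius map $z$ taking $I$ to $[1/r,r]$ and $I'$ to $[-r,-1/r]$. We choose

$$
R_1=\frac{z-1}{z+1},\qquad R_2=\frac{z+z^{-1}-2e^\xi}{z+z^{-1}+2e^\xi}.
$$

On $I$ we have $|R_1|^2\le(r-1)^2/(r+1)^2=\tanh\xi$ and $|R_2|\le\tanh(\xi/2)$. Both functions are inverted by $z\to-z$. Equation (14) with $k=1,2$ now gives Eq. (12).

To see that the bounds are sharp, take $\alpha=\beta=(1/r,1,r)$, for which $M_+/M_-=r$. Let $a_i=b_i\propto\sqrt{\alpha_iw_i}$ and $\sigma=e^\xi$. The weights $w=(\sigma^2,1+\sigma^2,\sigma^2)$ give

$$
X\propto\begin{pmatrix}\sigma^2&\sqrt2\sigma&1\\ \sqrt2\sigma&1+\sigma^2&\sqrt2\sigma\\ 1&\sqrt2\sigma&\sigma^2\end{pmatrix}.
$$

Its eigenvalues are $(\sigma-1)^2$, $\sigma^2-1$ and $(\sigma+1)^2$, so the bound on $m_1/m_3$ is attained. For $w\to(1,0,1)$ the eigenvalues tend to $0$ and $1\pm\sigma^{-2}$, which saturates the bound on $m_2/m_3$. Inverting these matrices with Eq. (10) does the same for $m_1/m_2$.

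### C. Quark Mixing

The up and down doublets share the constituent $Q_L$, so additivity implies $A_u=A_d=A$. We now assume in addition that the attraction selects nearly the same left-handed combination in both sectors. In the eigenbasis of $A$, and up to a common factor, we write $a_{d,i}=\phi_i\,a_{u,i}$ with $|\phi_i-1|\le\delta<1$. The phases of $\phi_i$ are the source of CP violation in the CKM matrix.

Let all six quark masses be nonzero. Evaluate $\xi$ with $\beta_\pm$ ranging over both $B_u$ and $B_d$, and suppose $n\equiv(e^{2\xi}-1)^2<2$. Our second result is

$$
\begin{aligned}
\sqrt{1-|V_{ud}|^2}&\le\tanh4\xi+\delta,\\
\sqrt{1-|V_{tb}|^2}&\le\tanh2\xi+\delta,\\
|V_{ub}|&\le\frac n{2-n}+\delta .
\end{aligned} \tag{15}
$$

For $\delta=0$ and 18 unmixed masses within a factor of two, the three bounds are $0.42$, $0.22$ and $0.033$. They are ordered like the observed angles, and the last is of second order in $\xi$.

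We first find the left-handed states $\ell_3$ and $\ell_1$ of the heaviest and lightest quark in a sector. After rephasing its rows and columns, the matrix (8) has positive entries. By the Perron–Frobenius theorem, its leading right singular vector is positive. Acting on that vector with $X$ gives $\ell_3$, and the same step applied to Eq. (10) gives $\ell_1$:

$$
\ell_{3,i}\propto a_i\,F(\alpha_i),\qquad \ell_{1,i}\propto\frac{G(\alpha_i)}{a_i^*\,\omega_i}. \tag{16}
$$

Here $F(\alpha)=\sum_jw_j/(\alpha+\beta_j)$ for some weights $w_j>0$. The function $G$ is another such sum multiplied by $\prod_k(\alpha+\beta_k)$. A sum of this kind has a zero between adjacent poles. We may therefore write $G=(\alpha+\eta_1)(\alpha+\eta_2)$, with $\eta_{1,2}\in[\beta_-,\beta_+]$.

We also need an elementary fact. Multiplying the components of a vector by numbers within $\delta$ of unity turns it through an angle whose sine is at most $\delta$. After an overall rescaling, this shows that positive factors whose logarithms span a range $L$ give a sine of at most $\tanh(L/2)$.

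Take $\delta=0$ first, and define

$$
K(\alpha)=\frac1{\alpha+\beta_-}-\frac1{\alpha+\beta_+},\qquad\int_{\alpha_-}^{\alpha_+}K\,d\alpha=4\xi . \tag{17}
$$

The quantity $-F'/F$ is an average of the $1/(\alpha+\beta_j)$, while $G'/G$ is a sum of two terms $1/(\alpha+\eta)$. It follows that

$$
\left|\left(\ln F_d/F_u\right)'\right|\le K,\qquad\left|\left(\ln G_d/G_u\right)'\right|\le2K .
$$

These logarithms span ranges of at most $4\xi$ and $8\xi$. This proves the first two lines of Eq. (15).

For the third line, Eq. (16) and the Cauchy–Schwarz inequality give

$$
|V_{ub}|\le\frac{\left|\sum_iG_u(\alpha_i)F_d(\alpha_i)/\omega_i\right|}{\sum_iG_u(\alpha_i)F_d(\alpha_i)/|\omega_i|}.
$$

The weights in $F_d$ are positive, so it suffices to bound this ratio with $G_uF_d$ replaced by a single term, $h=G_u(\alpha)/(\alpha+\beta)$. The sum in the numerator is then a second divided difference,

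$$
N=\frac{(\eta_1-\beta)(\eta_2-\beta)}{\prod_i(\alpha_i+\beta)}.
$$

Only $\omega_2$ is negative, so the denominator equals $N+2T$, where $T=h(\alpha_2)/|\omega_2|$. Direct substitution gives $N/T=-(e^{x_1}-1)(e^{x_2}-1)$, with

$$
e^{x_1}=\frac{(\alpha_1+\eta_1)(\alpha_2+\beta)}{(\alpha_1+\beta)(\alpha_2+\eta_1)},\qquad e^{x_2}=\frac{(\alpha_3+\eta_2)(\alpha_2+\beta)}{(\alpha_3+\beta)(\alpha_2+\eta_2)} .
$$

The integrals of $K$ over $[\alpha_1,\alpha_2]$ and $[\alpha_2,\alpha_3]$ bound $|x_1|$ and $|x_2|$, so $|x_1|+|x_2|\le4\xi$. By the inequality of arithmetic and geometric means,

$$
|N|/T\le(e^{|x_1|}-1)(e^{|x_2|}-1)\le n .
$$

Hence $|N|/(N+2T)\le n/(2-n)$.

For $\delta\ne0$, the argument applies to the vectors (16) built from $F_d$, $G_d$ and $a_u$. The true down-type states differ from these by the factors $\phi_i$ and $1/\phi_i^*$. Each is turned through an angle of sine at most $\delta$, and the triangle inequality completes the derivation.

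### D. Radiative Stability

We consider running first. The theory has no cubic scalar couplings or bare fermion masses. In a mass-independent scheme, the evolution of $V_2$ is therefore linear to all orders, and it commutes with $U(3)^6$.

The mass terms of sector $f$ transform as $(1,1)+(8,1)+(1,8)+(8,8)$. The first three pieces are the general additive term. The last occurs only once among all the mass terms, so it is simply rescaled. The form "additive plus $\Phi_f^\dagger\Phi_f$" is thus preserved, with the same $a_f$ and $b_f$.

Each quark–lepton mixing term is irreducible and is also rescaled. The $u$–$d$ term splits into a $6$ and a $\bar3$ of $SU(3)_Q$, so running adds the same term with $a_u\leftrightarrow a_d$. The $\nu$–$e$ term behaves likewise. The added terms contain $\Sigma_f$ only through $\Sigma_fb_f$. The right side of Eq. (6) therefore keeps rank one, and Eq. (12) holds with running parameters.

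If hypercharge is neglected and the dimension-four terms have the $U(6)_R$ symmetry of Eq. (4), the same argument applied to the $(8,35)$ preserves $A_u=A_d$.

Hypercharge and finite threshold corrections change the coefficients in our bounds, but a selection rule protects the hierarchy. Consider the narrow-band limit

$$
A=\bar\alpha+\epsilon\hat A,\qquad B_f=\bar\beta_f+\epsilon\hat B_f,\qquad a_d\propto\phi(\epsilon\hat A)\,a_u, \tag{18}
$$

where $\phi$ is a fixed complex polynomial with $\phi(0)=1$. Orthonormalize $a_u,\hat Aa_u,\hat A^2a_u$ to obtain a basis $e_3,e_2,e_1$. Do the same with $b_f$ and $\hat B_f$. In these bases $\hat A$ and $\hat B_f$ are tridiagonal, and $a_{d,p}=O(\epsilon^{3-p})$.

Give left-handed family $p$ the charge $3-p$ under a $U(1)_L$, and right-handed family $q$ the charge $3-q$ under a $U(1)_R$. The doublets inherit their charges from Eq. (4). Every term of Eq. (5) that violates these charges by $(k,k')$ units is $O(\epsilon^{|k|+|k'|})$. At $\epsilon=0$ the collective doublets are neutral.

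With the light masses held fixed, the matching coefficients at each loop order are power series in $\epsilon$, because the band stays away from zero. Charge conservation then requires

$$
Y_{pq}/Y_{33}=O\!\left(\epsilon^{(3-p)+(3-q)}\right) \tag{19}
$$

to all orders in perturbation theory. Kinetic mixing is $O(\epsilon^{|p-q|})$ and preserves this form. Equation (19) is a Froggatt–Nielsen texture [15], with masses in the ratio $\epsilon^4:\epsilon^2:1$. The charges are accidental, since $\hat A$ and $\hat B_f$ were arbitrary.

## IV. Quark-sector Phenomenology

### A. A Benchmark

It remains to show that the observed values can be reached. We solve Eq. (6) backwards in the fermion mass basis, where $X=\mathrm{diag}(y_1,y_2,y_3)$, absorbing $c$ into $a$ and $b$. A similar parametrization is used for balanced linear systems [16].

Choose a vector $a$ with nonzero entries, real numbers $D_p$, and the diagonal of $A$. For $p<q$, write $\rho=y_p/y_q$ and $t=a_p/a_q$. Equation (6) is then equivalent to

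$$
\begin{gathered}
b_p=y_pD_p/a_p^*,\qquad B_{pp}=D_p-A_{pp},\\
A_{pq}=\frac{D_q\,t-\rho^2D_p/t^*}{1-\rho^2},\qquad B_{pq}=\rho\,\frac{D_p/t^*-D_q\,t}{1-\rho^2}.
\end{gathered} \tag{20}
$$

Our targets are rounded weak-scale mass ratios [17] and CKM parameters. We neglect their running up to the band.

$$
\begin{gathered}
y^u=(7.3\times10^{-6},\ 3.7\times10^{-3},\ 1),\qquad y^d=(9.4\times10^{-4},\ 0.0187,\ 1),\\
s_{12}=0.225,\quad s_{23}=0.0418,\quad s_{13}=0.00373,\quad\delta_{\rm CP}=1.147 .
\end{gathered}
$$

Squared masses are given in units of an arbitrary scale. In the down sector we choose $D=(1,1,1)$ and $a=(0.02,-0.08,1)$. Equation (20) allows

$$
A=\frac12\,\mathbb 1+\begin{pmatrix}0&-0.24050&0.01996\\-0.24050&0&-0.07566\\0.01996&-0.07566&x\end{pmatrix}. \tag{21}
$$

In the up mass basis the same matrix is $A'=VAV^\dagger$. Equation (20) requires $A'_{12}A'_{23}A'_{31}$ to be real, which holds for $x=-0.1327$. Then

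$$
A'_{12}=-0.21598\,e^{-0.00125i},\quad A'_{23}=-0.08755\,e^{0.00839i},\quad A'_{13}=0.011418\,e^{0.00715i}.
$$

These entries follow from Eq. (20) in the up sector if

$$
D=(1.45,\ 1.6635,\ 1.45),\qquad a=(0.007875\,e^{0.00715i},\ -0.06064\,e^{0.00839i},\ 1).
$$

The four mass ratios and four CKM parameters are therefore reproduced by construction. Diagonalizing $A$ and $B_f$ gives Table I.

| $f$ | $\alpha_i$ | $\beta_j$ | $\lvert a_i\rvert$ | $b_j$ | $M_+/M_-$ |
|---|---|---|---|---|---|
| $u$ | 0.2457, 0.3691, 0.7525 | 0.9666, 1.0558, 1.1739 | 0.2787, 0.9238, 0.2626 | 0.6170, 0.2078, 0.7591 | 1.26 |
| $d$ | 0.2457, 0.3691, 0.7525 | 0.2521, 0.5066, 0.8740 | 0.2863, 0.9266, 0.2436 | 0.2420, 0.5247, 0.8162 | 1.81 |
| $e$ | 0.2649, 0.4908, 0.7443 | 0.2649, 0.4908, 0.7443 | 0.4985, 0.2744, 0.8223 | 0.4985, 0.2744, 0.8223 | 1.68 |

*Table I. Benchmark inputs to Eq. (8). The only phases are $\arg a_u=(0.00996,\,0,\,0.00967)$. The last row is derived in Section V.*

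All 27 values of $\alpha_i+\beta_j$ lie between $0.497$ and $1.927$, a factor of $1.97$ in mass. Every component of $a_f$ and $b_f$ has modulus between $0.2$ and $0.93$. The small quantity among these inputs is the difference between $a_u$ and $a_d$, with $\delta\simeq0.05$ and relative phases near $0.01$. The band cannot be much narrower: Eq. (12) and the value of $m_d/m_b$ require $M_+/M_->1.65$.

### B. The Light Doublets

Only the collective doublet of the up sector has to be light. If $\kappa_{dd}$ and $\kappa_{ee}$ are also close to their critical values $1/\Pi_f(0)$, there are light doublets $H_b$ and $H_\tau$ as well. Projecting Eq. (5) onto these three states gives the mixing terms

$$
\mu^2_{ff'}=\kappa_{ff'}\,\zeta_f\zeta_{f'},\qquad\zeta_f=\Pi_f(0)\big/\sqrt{\Pi_f'(0)} .
$$

They violate the right-handed fermion numbers, so they can be small in a technically natural way. They set the ratios between fermion types, for example $m_b/m_t\simeq\mu_{ud}^2/M_b^2$.

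This is the low-energy potential of Refs. [1,2]. Applying their level-repulsion criterion to it returns their estimate $M_b\lesssim3.5$–$5.5$ TeV.

By Eq. (6), the wave function of $H_b$ in the down sector is proportional to that of the Higgs, up to terms of order $M_b^2/M_-^2$. Its couplings are therefore diagonal:

$$
g_q\simeq g\,\frac{m_q}{\sqrt{m_d^2+m_s^2+m_b^2}},\qquad q=d,s,b. \tag{22}
$$

The $b\bar b$ resonance of Ref. [1] survives with $g_b\simeq g$. The light doublets satisfy natural flavor conservation [18] without its having been imposed.

### C. Neutral Meson Mixing

Tree-level exchange of the 35 dormant doublets generates the $\Delta F=2$ operators $C_{pq}(\bar f_{Lp}f_{Rq})(\bar f_{Rp}f_{Lq})$. Our third result is that, in the fermion mass basis,

$$
C_{pq}=g^2\int_0^\infty d\tau\,(e^{-\tau A})_{pq}\,(e^{-\tau B})_{pq}. \tag{23}
$$

This expression contains no $\kappa$. It is independent of how light $H_b$ and $H_\tau$ are.

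To derive it, define the Hermitian operator $\mathcal D:X\mapsto AX+XB$. Its inverse is $\mathcal D^{-1}J=\int_0^\infty d\tau\,e^{-\tau A}Je^{-\tau B}$. Let $J$ be a source that is off-diagonal in the mass basis. Since $\mathcal D^{-1}(ab^\dagger)\propto X$ is diagonal,

$$
a^\dagger(\mathcal D^{-1}J)\,b\ \propto\ \mathrm{Tr}\,X^\dagger J=0 .
$$

Every $\kappa$ term therefore annihilates $\mathcal D^{-1}J$, and $\mathcal D^{-1}J$ solves the full linear field equation. Projecting out the light Higgs changes only its diagonal entries. The $(pq,qp)$ element of $\mathcal D^{-1}$ then gives Eq. (23).

An off-diagonal element of a Hermitian operator is at most half the width of its spectrum. Hence

$$
|C_{pq}|\le\frac{g^2}2\left(\frac1{M_-^2}-\frac1{M_+^2}\right). \tag{24}
$$

We use the same limits [19] as Ref. [1]. The strongest is $|\mathrm{Im}\,C_{ds}|<2.6\times10^{-11}\ \text{TeV}^{-2}$. For $M_+\le2M_-$, all of them are met if

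$$
M_-\gtrsim1.2\times10^5\,g\ \text{TeV}, \tag{25}
$$

whatever the rotations and phases. In the benchmark, $b_R$ has components $(0.40,0.62,0.68)$ in the eigenbasis of $B_d$, far from the alignment used in Ref. [1].

In the limit (18), with $\det X\neq0$, the coefficients are fixed by the quark masses. Writing $M^2=\bar\alpha+\bar\beta$, we find

$$
|C_{pq}|=\frac{2g^2}{M^2}\,\frac{m_p}{m_q}\,\big[1+O(\epsilon)\big],\qquad p<q. \tag{26}
$$

To see this, note that Eqs. (9) and (12) make $y_p/y_3$ exactly of order $\epsilon^{2(3-p)}$. The same holds for $|a_pb_p|$, by the diagonal entries of Eq. (6). The $(2,3)$ and $(3,2)$ entries give $a_2,b_2=O(\epsilon)$, so both are exactly of that order. The $(1,2)$ and $(2,1)$ entries then make $a_1$ and $b_1$ exactly of order $\epsilon^2$.

Equation (20) thus reduces to $A_{pq}\simeq M^2a_p/a_q$ and $B_{pq}\simeq M^2b_p/b_q$. With $u=\tau M^2$, the leading terms of the exponential are

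$$
(e^{-\tau A})_{p,p+1}\simeq-u\,\frac{a_p}{a_{p+1}}\,e^{-\tau\bar\alpha},\qquad(e^{-\tau A})_{13}\simeq\Big(\frac{u^2}2-u\Big)\frac{a_1}{a_3}\,e^{-\tau\bar\alpha},
$$

and similarly for $B$. Both $u^2$ and $(u^2/2-u)^2$ integrate to $2$ against $e^{-u}$, which gives Eq. (26).

For kaons this leading term is $|C_{ds}|\simeq0.1\,g^2/M^2$. Even with a favorable phase, the limit $6.9\times10^{-9}\ \text{TeV}^{-2}$ on the real part implies $M\gtrsim4\times10^3\,g$ TeV. A narrow band is therefore beyond collider reach, although it could show up in $\epsilon_K$.

## V. Lepton-sector Phenomenology

For the charged leptons we take $y^e=(2.8\times10^{-4},\,0.0589,\,1)$. Equation (20) has the symmetric solution

$$
a_p=b_p=\sqrt{y_p},\qquad A_{pq}=B_{pq}=\frac{\sqrt{y_py_q}}{y_p+y_q}.
$$

Diagonalizing it gives the last row of Table I.

The argument of Section IV C bounds every tree-level flavor-changing four-lepton coefficient by $g_\ell^2/M_-^2$. At the scale (25), the branching ratio for $\mu\to3e$ is at most of order $10^{-23}$.

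Dirac neutrinos need no separate scale. If their collective doublet stays near the band, then $m_\nu\sim g_\ell v\,\kappa_{u\nu}/M^2$. Taking $g_\ell=0.7$, $\kappa_{u\nu}=(100\ \text{GeV})^2$ and $M=1.5\times10^5$ TeV gives $0.05$ eV. The neutrino doublet mass estimated in Ref. [1] thus coincides with the scale (25).

Oscillation data give $m_2/m_3\ge0.17$ for normal ordering, so Eq. (1) requires $M_+/M_-\ge2.4$ in the neutrino sector. For inverted ordering the two heavier masses have a ratio of at least $0.985$, which requires $M_+/M_->250$. A band of moderate width therefore implies normal ordering for Dirac neutrinos. We have not fitted the PMNS matrix.

## VI. Conclusions

The hierarchies among families need not be inputs to Scalar Democracy. Additive doublet masses and one attractive channel per fermion type give Cauchy Yukawa matrices. The width of the band then bounds the mass ratios, Eq. (12). With a nearly common left-handed channel it also bounds the CKM angles, Eq. (15). A factor of two in the unmixed doublet masses is enough for the observed charged-fermion hierarchies and quark mixing. Meson mixing is given by Eq. (23) and allows a TeV-scale $H_b$ with no alignment of the fermion rotations.

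Several things remain unexplained. Equation (5) is a hypothesis, which we have not derived from the binding dynamics. It has more parameters than observables, so it yields inequalities and correlations rather than values of the masses. Each light doublet requires its $\kappa_{ff}$ to be tuned near criticality, a tree-level cancellation that the spectrum of Ref. [1] avoids. At the scale (25), the tuning is about $10^{-12}$ for the Higgs and $10^{-9}$ for the optional $H_b$. We have also not revisited the fixed-point prediction of the top mass [1,3].

Experiment can distinguish the two pictures. The spectrum of Ref. [1] continues beyond $H_b$ and $H_\tau$ to doublets coupled mainly to charm, the muon and the strange quark. Ours has at most one light doublet per fermion type, with couplings proportional to mass as in Eq. (22). Finding a doublet coupled mainly to the second family would exclude it.
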